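\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\Real}{\mathop{\rm Re}\nolimits}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\Div}{\mathop{\rm div}\nolimits}

\begin{document}
\title{Energy principle for electromagnetic waves in a relativistic plasma\\ with an inhomogeneous axion field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider electromagnetic perturbations of an isotropic collisionless plasma in an axion field that has a constant time derivative $p$ and an arbitrary bounded periodic spatial gradient $\vec b(\vec r)$. The distribution functions need not be thermal or monotonic. We prove that the number of growing modes equals the number of negative eigenvalues of an explicit static operator. This holds for every profile $\vec b$ when $|p|$ is below a critical value, which we determine and show to be sharp. It holds for every $p$ unless $\vec b$ is a quotient of trigonometric polynomials. No profile increases the maximal growth rate. For a constant gradient and subcritical $p$, the exact instability condition is $k^2+|\vec b\times\vec k|^2/(k^2+k_D^2)<p^2$, where $k_D$ is the Debye wave number. When $\vec b\cdot\vec k\ne0$ the growing mode is a propagating wave, and for moderate $p$ it is slower than light. Any such plasma destabilizes a constant spacelike axion gradient with $p\neq0$, although this background is stable in vacuum.
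\end{abstract}

\maketitle

\section{Introduction}

An axion field makes a plasma optically active, and it can also supply energy to electromagnetic perturbations. Both effects are governed by the four-gradient of the field. The time component $p$ drives a current along the magnetic field $\vec B$. The spatial part $\vec b$ produces a Hall-type current and a charge density proportional to $\vec b\cdot\vec B$. This part is present whenever the axions form walls or clumps, or the plasma drifts through them. To decide which perturbations grow in such an environment, one needs a theory of dispersion relations that does not presuppose homogeneity.

The case $\vec b=0$ is well studied. Balakin, Muharlyamov and Zayats \cite{BMZ} classified the modes of an ultrarelativistic Boltzmann plasma in the nonminimal model of \cite{BMZ0}, partly analytically and partly numerically. For the usual sign of the Maxwell term they found a nonharmonic instability at $k<|p|$ and damped transversal waves slower than light. They left inhomogeneous axion distributions for future work. Instabilities of the same type are known in vacuum \cite{CFJ} and in chiral plasmas \cite{JS,AY}, including anisotropic ones \cite{CFM}. Thermal corrections were recently studied in a low-temperature expansion \cite{MRF}.

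Less is known for $\vec b\ne0$. A constant gradient was considered in a cold plasma \cite{RSF}, and in a hot plasma with the longitudinal mode treated as decoupled \cite{CM}. Amitani and Nishida \cite{AN,Nishida} showed, in a long-wave relaxation-time description of Weyl semimetals, that $p$ and a constant $\vec b$ together produce a propagating unstable wave. Inhomogeneous axion and chiral backgrounds were studied through the induction equation of a conducting medium \cite{Dv,SRB}. We know of no exact stability criterion for a collisionless plasma with general $p$ and $\vec b$, even when $\vec b$ is constant.

The Hall current does no work, so it acts as a gyroscopic force. By the Kelvin--Tait--Chetaev theorem, complete dissipation destroys any stabilization produced by such forces (see \cite{KV} for a review, and \cite{Shk,CLW} for quadratic operator pencils). We borrow this idea, together with the standard method of counting roots by continuation. The theorems themselves do not apply here, because the Vlasov response is nonlocal in time and Landau damping does not act on waves faster than the particles.

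In this work we prove that the growing modes are nevertheless counted by the negative directions of the quadratic form
\begin{equation}
\delta{\cal W}=\sum_{\vec k}\left[|\vec B_{\vec k}|^2-p\,\vec A^{\,*}_{\vec k}\cdot\vec B_{\vec k}
+\frac{|(\vec b\cdot\vec B)_{\vec k}|^2}{k^2+k_D^2}\right],\qquad \vec B=\curl\vec A,
\label{dW}
\end{equation}
apart from exceptions that we delimit. Section~\ref{s2} describes the background. Section~\ref{s3} derives the equations for the perturbations. Section~\ref{s4} treats an arbitrary profile, and its result is collected in the Theorem of Subsection~\ref{sum}. Section~\ref{s5} treats a constant gradient and shows that the critical value of $p$ is sharp. Section~\ref{s6} discusses the results and their limits.

\section{On the background state}\label{s2}

\subsection{Spacetime and axion field}

The metric is $ds^2=a^2(\tau)(d\tau^2-d\vec r^{\;2})$. On the de Sitter background of \cite{BMZ}, the nonminimal couplings multiply the Maxwell term by a constant $1+2K_1$ and the axion-photon term by a constant $1+2K_2$. For minimal coupling, $K_1=K_2=0$ and $a(\tau)$ may be arbitrary. We assume $1+2K_1>0$ and take the axion field $\phi$ in the form
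\begin{equation}
\frac{1+2K_2}{1+2K_1}\,\phi=p\,\tau+\psi(\vec r),\qquad \vec b=\nabla\psi .
\end{equation}
This is the general field whose four-gradient does not depend on time. The vector $\vec b$ is real, bounded and periodic with respect to some lattice, whose cell may be arbitrarily large. We write $b_m=\sup|\vec b|$. The case treated in \cite{BMZ} is $\psi=0$.

The metric and the axion field are prescribed, and the background electromagnetic field vanishes. As in \cite{BMZ}, perturbations of the axion then do not enter the linear electromagnetic problem.

\subsection{Distribution functions}

The plasma is neutral, homogeneous and isotropic. It consists of finitely many charged species with distribution functions $f_a(q)\ge0$, not all zero, where $\vec q$ is the comoving momentum. We require only
\begin{equation}
f_a\in C^1[0,\infty),\qquad f_a(\infty)=0,\qquad \int_0^\infty(1+q^2)|f_a'|\,dq<\infty .
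\end{equation}
The particle energy and velocity are $q_0=\sqrt{q^2+m_a^2}$ and $\vec v=\vec q/q_0$. This describes ultrarelativistic particles ($m_a=0$) for any scale factor, which is the setting of \cite{BMZ}. It also describes particles of any mass on a static background.

\section{Electromagnetic perturbations in a plasma with an inhomogeneous axion field}\label{s3}

\subsection{Evolutionary equations}

With a suitable sign convention for $\phi$, the linearized equations are
\begin{gather}
\partial_\tau\vec B=-\curl\vec E,\qquad
\partial_\tau\vec E=\curl\vec B-\vec J-p\vec B-\vec b\times\vec E,\label{max}\\
(\partial_\tau+\vec v\cdot\nabla)\,\delta f_a=-e_a\frac{\vec E\cdot\vec q}{q}f_a',\qquad
\vec J=\frac{4\pi}{1+2K_1}\sum_ae_a\int\vec v\,\delta f_a\,d^3q .\label{vl}
\end{gather}
We seek solutions proportional to $e^{-i\Omega\tau}$, where $\Omega=\omega+i\gamma$, and call them \emph{growing modes} if $\gamma>0$. For these solutions the two constraint equations follow by taking the divergence of (\ref{max}). We can therefore put $\vec E=i\Omega\vec A$ and $\vec B=\curl\vec A$ without loss of generality.

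\subsection{Polarization scalars}

Consider a Fourier harmonic with wave vector $\vec k\neq0$, and put $z=\Omega/k=x+iy$. Equations (\ref{vl}) give $\vec J=-\Pi\vec A$, where
\begin{equation}
\Pi_{\alpha\beta}=\frac{4\pi}{1+2K_1}\sum_ae_a^2\int d^3q\,(-f_a')\,v\,\frac{q_\alpha q_\beta}{q^2}\,\frac{z}{z-u},
\qquad u=\frac{\vec k\cdot\vec v}{k}.
\end{equation}
We integrate over the azimuth and use $u$ in place of the polar angle. The transversal and longitudinal eigenvalues of this tensor become
\begin{equation}
\Pi_\sigma(z)=z\int_{-1}^1\frac{\rho_\sigma(u)\,du}{z-u},\qquad\sigma=\bot,\|.
\label{Pi}
\end{equation}
Let $c_a=8\pi^2e_a^2/(1+2K_1)$ and $q_a=m_a|u|/\sqrt{1-u^2}$. After an integration by parts,
\begin{align}
\rho_\bot&=\sum_a\frac{c_a}{2}\int_{q_a}^\infty(-f_a')(q^2-u^2q_0^2)\,dq=(1-u^2)\sum_ac_a\int_{q_a}^\infty qf_a\,dq,\\
\rho_\|&=u^2\chi,\qquad
\chi=\sum_ac_a\int_{q_a}^\infty(-f_a')\,q_0^2\,dq=\sum_ac_a\left[q_0^2f_a\big|_{q_a}+2\int_{q_a}^\infty qf_a\,dq\right].
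\end{align}
The functions $\rho_\bot$ and $\chi$ are even, bounded, and locally Lipschitz on $(-1,1)$. They are positive for $|u|<u_0$ and vanish for $|u|>u_0$, where $u_0\in(0,1]$ is the supremum of the particle speeds. Monotonicity of $f_a$ is not needed for this. For massless particles, and for any thermal distribution, $u_0=1$. The plasma frequency and the Debye wave number are defined by
\begin{equation}
W^2=\int\rho_\bot\,du,\qquad k_D^2=\int\chi\,du .
\end{equation}
In the ultrarelativistic case $\rho_\bot=\frac34W^2(1-u^2)$ and $\chi=\frac32W^2$. Our $W$ is then the parameter $W_{\rm NM}$ of \cite{BMZ}.

We shall also need the nonnegative quantities
\begin{equation}
S_\sigma(z)=|z|^2\int\frac{\rho_\sigma\,du}{|z-u|^2}=\int\rho_\sigma\,w\,du,\qquad
w=\frac{|z|^2(|z|^2+u^2)}{(|z|^2+u^2)^2-4u^2x^2},
\label{S}
\end{equation}
where the second form uses the evenness of $\rho_\sigma$. For $\gamma>0$, direct calculation gives
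\begin{equation}
\Im\left(-\frac{\Pi_\sigma}{\Omega}\right)=\frac{\gamma S_\sigma}{|\Omega|^2},\qquad
S_\sigma-\Real\Pi_\sigma=\int\frac{2x^2u^2\rho_\sigma\,du}{|z^2-u^2|^2}\ge0,\qquad
S_\sigma(z)\ge\Pi_\sigma(i|z|).
\label{three}
\end{equation}
For real $z=x\neq0$ we define $S_\sigma$ by the same integral. It is infinite if $|x|<u_0$. For $|x|\ge u_0$ we have $w\ge1$, so that $S_\bot(x)\ge W^2$.

The longitudinal permittivity is
\begin{equation}
\eps_\|=1-\frac{\Pi_\|}{\Omega^2}=1-\frac1k\int\frac{u\chi\,du}{\Omega-ku}
=\eps_0-\frac{z}{k^2}\int\frac{\chi\,du}{z-u},\qquad \eps_0=1+\frac{k_D^2}{k^2}.
\label{eps}
\end{equation}
By (\ref{three}), $\Im(\Omega\eps_\|)=\gamma(1+S_\|/|\Omega|^2)\ge\gamma$, so $\eps_\|^{-1}$ is bounded uniformly in $k$. The Cauchy--Schwarz inequality, applied to the second form in (\ref{eps}), gives $|\eps_\||^2\le\eps_0(1+S_\|/|\Omega|^2)$. Hence
\begin{equation}
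\Im\frac{\eps_0^{-1}-\eps_\|^{-1}}{\Omega}
=\frac{\gamma}{|\Omega|^2}\left[\frac{1+S_\|/|\Omega|^2}{|\eps_\||^2}-\frac1{\eps_0}\right]\ge0 .
\label{sign}
\end{equation}

\subsection{Equations for Fourier images}

Since $\vec b$ is periodic, we use Bloch fields $\vec A=\sum_{\vec k\in\Gamma}\vec A_{\vec k}e^{i\vec k\cdot\vec r}$. Here $\Gamma$ is the reciprocal lattice shifted by a Bloch vector $\vec\kappa$. We assume $0\notin\Gamma$, which omits only a discrete set of Bloch vectors. The scalar product is $\langle A,A'\rangle=\sum\vec A_{\vec k}^{\,*}\cdot\vec A_{\vec k}'$. Equations (\ref{max}) become
\begin{equation}
M(\Omega)A\equiv({\cal K}-\Omega^2+\Pi-\Omega G)A=0,\qquad
{\cal K}=\curl^2-p\curl,\qquad GA=i\vec b\times\vec A .
\label{M}
\end{equation}
The operator ${\cal K}$ has eigenvalues $k^2\mp pk$ on the two circular polarizations and vanishes on longitudinal fields. Thus ${\cal K}\ge-p^2/4$. The operator $G$ is Hermitian, has norm at most $b_m$, and couples different harmonics.

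Because $\Div(\nabla\psi\times\nabla h)=0$, the operator $G$ maps longitudinal fields to transversal ones. For transversal $A$ put $CA=(GA)_\|$ and $G_\bot A=(GA)_\bot$. The longitudinal part of (\ref{M}) can then be solved exactly:
\begin{equation}
A_\|=-\Omega^{-1}\eps_\|^{-1}CA_\bot .
\label{long}
\end{equation}
The remaining equation is
\begin{equation}
\left({\cal K}-\Omega^2+\Pi_\bot-\Omega G_\bot+C^\dagger\eps_\|^{-1}C\right)A_\bot=0 .
\label{red}
\end{equation}
We denote by $n$ the number of growing modes with the given $\Gamma$, counted with the multiplicity defined in Subsection~\ref{count}.

\subsection{The static operator and the energy}

The static limit of the operator in (\ref{red}) is
\begin{equation}
{\cal L}={\cal K}+C^\dagger\eps_0^{-1}C\ \ge\ {\cal K}.
\end{equation}
It is self-adjoint on transversal fields, bounded below, and has discrete spectrum. The identity $\Div(\vec b\times\vec A)=-\vec b\cdot\vec B$ shows that $\langle A,{\cal L}A\rangle$ is the form (\ref{dW}). The last term of (\ref{dW}) is the Debye-screened electrostatic energy of the charge induced by the axion.

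Let $N$ be the number of negative eigenvalues of ${\cal L}$. The last term of (\ref{dW}) lies between $0$ and $b_m^2\|B\|^2/k_D^2$, so the minimax principle gives
\begin{equation}
\#\left\{\vec k\in\Gamma:\ k<\frac{|p|}{1+b_m^2/k_D^2}\right\}\le N\le\#\{\vec k\in\Gamma:\ k<|p|\}.
\label{Nb}
\end{equation}

Finally, we define the energy of a perturbation by
\begin{equation}
{\cal E}(A,\Omega)=\langle A,({\cal K}+|\Omega|^2+S)A\rangle ,
\end{equation}
where $S$ acts as $S_\bot$ or $S_\|$ on the corresponding components. This expression is diagonal in $\vec k$ and does not contain $\vec b$. By (\ref{three}),
\begin{equation}
\Im\left[-\Omega^{-1}\langle A,M(\Omega)A\rangle\right]=\gamma\,|\Omega|^{-2}\,{\cal E}(A,\Omega).
\label{en}
\end{equation}

\section{Analysis of the dispersion relations. I. Arbitrary axion profile}\label{s4}

\subsection{Location of the growing modes}

By (\ref{en}), a growing mode has ${\cal E}=0$. Its longitudinal components contribute nonnegative terms, so at least one $\vec k\in\Gamma$ satisfies
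\begin{equation}
k^2-|p|k+|\Omega|^2+S_\bot(\Omega/k)\le0 .
\label{one}
\end{equation}
In particular, $n=N=0$ when $p=0$. From now on we assume $p\ne0$.

For $k<|p|$ let $\gamma_0(k)$ be the positive root of
\begin{equation}
\gamma^2+\Pi_\bot(i\gamma/k)=k(|p|-k).
\end{equation}
The root is unique, because $\Pi_\bot(iy)=\int\rho_\bot\,y^2(y^2+u^2)^{-1}du$ increases from zero. It is the growth rate for $\vec b=0$. Combining (\ref{one}) with the last inequality in (\ref{three}), we obtain
\begin{equation}
|\Omega|\le\max_{\vec k\in\Gamma,\ k<|p|}\gamma_0(k).
\label{semi}
\end{equation}
This is an analogue of Howard's semicircle theorem \cite{Howard}, and it holds for every profile.

\subsection{An auxiliary problem with friction}

For $0\le s\le1$ and $0\le\eta\le1$ consider, on transversal fields, the family
\begin{equation}
{\cal M}_{s,\eta}(\Omega)={\cal L}-\Omega^2-i\eta\Omega+\Pi_\bot
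+s\left[-\Omega G_\bot+C^\dagger(\eps_\|^{-1}-\eps_0^{-1})C\right].
\end{equation}
The physical problem (\ref{red}) corresponds to $s=1$, $\eta=0$. The parameter $\eta$ is an artificial friction. The parameter $s$ switches off the dynamical effect of $\vec b$ while leaving ${\cal L}$ unchanged.

We call $\Omega$ a \emph{root} if $\gamma>0$ and ${\cal M}_{s,\eta}A=0$ for some $A$ with $\|A\|=1$. Take the imaginary part of $-\Omega^{-1}\langle A,{\cal M}_{s,\eta}A\rangle$ and use (\ref{three}) and (\ref{sign}). At every root,
\begin{equation}
\langle A,{\cal L}A\rangle+|\Omega|^2+\langle A,S_\bot A\rangle+\frac{\eta|\Omega|^2}{\gamma}\le0 .
\label{key}
\end{equation}
Since ${\cal L}\ge-p^2/4$, it follows that
\begin{equation}
|\Omega|\le|p|/2,\qquad \gamma\ge4\eta|\Omega|^2/p^2 .
\label{box}
\end{equation}

\subsection{Absence of roots at low frequencies}

We now show that all roots satisfy $|\Omega|\ge\Omega_0$, with a constant $\Omega_0>0$ independent of $s$ and $\eta$. The operator ${\cal L}$ is allowed to have a kernel.

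The Cauchy integral of a locally Lipschitz density extends continuously to the real axis. Also, $k$ is bounded away from zero on $\Gamma$. Equations (\ref{Pi}) and (\ref{eps}) therefore give $\|{\cal M}_{s,\eta}-{\cal L}\|\le C_1|\Omega|$ for small $|\Omega|$, uniformly in $s$ and $\eta$. Let $d$ be the smallest modulus of a nonzero eigenvalue of ${\cal L}$. Every eigenvalue, including zero, obeys $|\lambda|\le\lambda^2/d$. At a root, therefore,
\begin{equation}
|\langle A,{\cal L}A\rangle|\le\|{\cal L}A\|^2/d\le C_1^2|\Omega|^2/d .
\label{small}
\end{equation}

On the other hand, (\ref{key}) implies $\langle A,{\cal K}A\rangle\le0$. By the Cauchy--Schwarz inequality this gives $\sum k^2|\vec A_{\vec k}|^2\le p^2$. At least $3/4$ of $\|A\|^2$ is thus carried by harmonics with $k\le2|p|$. The Poisson integral $\int y\rho_\bot|z-u|^{-2}du$ tends to $\pi\rho_\bot(0)>0$ as $z\to0$. Hence, for small $|z|$,
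\begin{equation}
S_\bot=\frac{|z|^2}{y}\int\frac{y\rho_\bot\,du}{|z-u|^2}\ge\frac\pi2\rho_\bot(0)\,|z| .
\end{equation}
Consequently $\langle A,S_\bot A\rangle\ge C_2|\Omega|$ with $C_2>0$. For small $|\Omega|$ this is incompatible with (\ref{key}) and (\ref{small}), which proves the claim.

\subsection{The number of roots for $\eta>0$}\label{count}

We use the operator Rouch\'e theorem of Gohberg and Sigal \cite{GS} in the following form.

{\it Let $F(\Omega)-1$ be analytic, with values in the compact operators, on and inside a simple closed contour. Let $F$ be invertible on the contour. Then the number of points inside the contour at which $F$ is not invertible, counted with multiplicity, is finite. This number is the same for every function $F_1$ of the same type with $\|F^{-1}(F_1-F)\|<1$ on the contour.}

The multiplicity is the total length of a canonical system of Jordan chains. For a matrix it is the order of the zero of the determinant.

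The theorem applies to $F={\cal M}_{s,\eta}k^{-2}$, which is analytic for $\gamma>0$ and norm-continuous in $s$ and $\eta$. Fix $\eta>0$. By (\ref{box}) and the bound $|\Omega|\ge\Omega_0$, the roots for all $s$ lie in one compact subset of the open upper half-plane. Their number is therefore independent of $s$, and we can compute it at $s=0$.

At $s=0$, the imaginary part of $\langle A,{\cal M}_{0,\eta}A\rangle=0$ reads
\begin{equation}
\omega\left[2\gamma+\eta+2\gamma\sum_{\vec k}|\vec A_{\vec k}|^2\int\frac{k^2u^2\rho_\bot\,du}{|\Omega^2-k^2u^2|^2}\right]=0 .
\end{equation}
All roots thus lie on the imaginary axis, where
\begin{equation}
{\cal M}_{0,\eta}(i\gamma)={\cal L}+\gamma^2+\eta\gamma+\Pi_\bot(i\gamma/k).
\end{equation}
This operator is self-adjoint, and its derivative with respect to $\gamma$ is positive definite. Its eigenvalues increase strictly from those of ${\cal L}$ to $+\infty$. Exactly $N$ of them pass through zero at $\gamma>0$. A Jordan chain of length two would require $\langle A,\partial_\gamma{\cal M}_{0,\eta}A\rangle=0$ for a nonzero vector in the kernel, which is impossible.

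We conclude that {\it for every $\eta\in(0,1]$ the operator ${\cal M}_{1,\eta}$ has exactly $N$ roots.}

\subsection{Removal of the friction}\label{lost}

By the Rouch\'e theorem, any finite collection of roots of ${\cal M}_{1,0}$ persists for small $\eta$. Hence $n\le N$.

Suppose that $n<N$. For any sufficiently small $\delta>0$, only $n$ roots of ${\cal M}_{1,\eta}$ have $\gamma>\delta$ once $\eta$ is small enough. There are therefore sequences $\eta_j\to0$ and roots $\Omega_j\to\omega$, with $\omega$ real and $|\omega|\ge\Omega_0$. We restore the longitudinal part by (\ref{long}) and normalize the complete field by $\|A_j\|=1$. Then
\begin{equation}
M(\Omega_j)A_j=i\eta_j\Omega_jA_{j\bot},\qquad {\cal E}(A_j,\Omega_j)\le0,
\label{seq}
\end{equation}
where the inequality follows from (\ref{en}). Along a subsequence, $A_j$ converges weakly to a field $A$. We establish four properties of this limit.

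{\it First, $A\neq0$.} The negative eigenvalues of ${\cal K}$ belong to the finitely many harmonics with $k<|p|$. By (\ref{seq}), these harmonics contribute at most $-\Omega_0^2$ to $\langle A_j,{\cal K}A_j\rangle$. This inequality survives the limit.

{\it Second, $\vec A$ and $\vec Y=\vec b\times\vec A$ are finite Fourier sums.} By (\ref{seq}), $\langle A_j,SA_j\rangle\le p^2/4$. If $u_0k>|\omega|$, Fatou's lemma shows that $S_\bot$ and $S_\|$ tend to infinity at $\Omega_j/k$. Hence $\vec A_{\vec k}=0$ for these $\vec k$. For the same $\vec k$ the functions $\Pi_\sigma(\Omega_j/k)$ remain bounded, since the densities are locally Lipschitz. The limit of the $\vec k$-component of (\ref{seq}) then gives $(GA)_{\vec k}=0$.

{\it Third, some $\vec k\in\Gamma$ satisfies}
\begin{equation}
u_0k\le|\omega|,\qquad k^2-|p|k+\omega^2+S_\bot(\omega/k)\le0 .
\label{fast}
\end{equation}
Indeed, Fatou's lemma gives ${\cal E}(A,\omega)\le0$. If (\ref{fast}) failed for all $\vec k$, every nonzero component of $A$ would make a positive contribution to this energy.

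{\it Fourth,}
\begin{equation}
2\omega^2\|A\|^2\le-\omega\langle A,GA\rangle .
\label{gyro}
\end{equation}
To see this, let $A_j^<$ be the part of $A_j$ with $k\le\max(|p|,|\omega|/u_0)$. It converges strongly to $A$. The omitted harmonics have nonnegative energy, so ${\cal E}(A_j^<,\Omega_j)\le0$. Using $S\ge\Real\Pi$ from (\ref{three}), we find
\begin{equation}
0\ge2(\Real\Omega_j)^2\|A_j^<\|^2+\left\langle A_j^<,\left({\cal K}-\Real\Omega_j^2+\Real\Pi\right)A_j^<\right\rangle .
\end{equation}
By (\ref{seq}), the last term equals $\Real[\Omega_j\langle A_j^<,GA_j\rangle]+O(\eta_j)$, which tends to $\omega\langle A,GA\rangle$. This proves (\ref{gyro}).

These properties are contradictory in each of the following three cases.

\subsubsection{Subcritical time derivative}

Define
\begin{equation}
p_*(k)=\inf_{x\ge u_0}\left[k(1+x^2)+\frac{S_\bot(x)}{k}\right],\qquad
p_*=\inf_{k>0}p_*(k)=2\inf_{x\ge u_0}\sqrt{(1+x^2)S_\bot(x)} .
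\label{pstar}
\end{equation}
Condition (\ref{fast}) requires $|p|\ge p_*(k)$ for some $\vec k\in\Gamma$. It is therefore impossible when $|p|<p_*$. Since $S_\bot\ge W^2$, we have
\begin{equation}
p_*(k)>k+W^2/k,\qquad p_*\ge2W\sqrt{1+u_0^2}.
\label{plow}
\end{equation}
For an ultrarelativistic plasma, integration gives
\begin{equation}
p_*^2=12W^2\min_{x>1}\;x^2(1+x^2)\left[\frac x2\ln\frac{x+1}{x-1}-1\right].
\end{equation}
The minimized function has the expansion $\frac{x^2}3+\frac8{15}+\frac{12}{35x^2}+\dots$, in which all terms are positive. These three terms give a lower bound, and the value at $x=4/3$ gives an upper bound. The result is $3.8\,W<p_*<4.2\,W$.

\subsubsection{Weak gradient}

From (\ref{fast}) and $S_\bot\ge W^2$ we get $k>W^2/|p|$, and hence $|\omega|>u_0W^2/|p|$. From (\ref{gyro}) we get $|\omega|\le b_m/2$. These bounds are incompatible if $|p|\,b_m\le2u_0W^2$.

\subsubsection{General profile and arbitrary $p$}

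By (\ref{gyro}), $\langle A,GA\rangle\ne0$. The trigonometric polynomial $\vec Y\cdot\vec A^{\,*}$ is therefore not identically zero, and so it is nonzero almost everywhere. Since $\vec b$ is real and $\vec b\cdot\vec Y=0$,
\begin{equation}
\vec Y\times\vec Y^{\,*}=\vec Y\times(\vec b\times\vec A^{\,*})=\vec b\,(\vec Y\cdot\vec A^{\,*}),
\qquad\text{so that}\qquad
\vec b=\frac{\vec Y\times\vec Y^{\,*}}{\vec Y\cdot\vec A^{\,*}} .
\end{equation}
The Bloch phases cancel in the numerator and in the denominator. Thus $\vec b$ must coincide almost everywhere with a quotient of periodic trigonometric polynomials. For every other profile, $n<N$ is impossible.

\subsection{Summary}\label{sum}

We have proved the following statement.

\medskip
\noindent{\bf Theorem.} {\it Let the background be as in Section~\ref{s2}, and let $0\notin\Gamma$. The number $n$ of growing modes does not exceed the number $N$ of negative eigenvalues of the form (\ref{dW}), and every growing mode obeys (\ref{semi}). Moreover, $n=N$ if at least one of the following conditions holds:
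\begin{itemize}
\item[(a)] $|p|<p_*(k)$ for all $\vec k\in\Gamma$; in particular, $|p|<p_*$;
\item[(b)] $|p|\,b_m\le2u_0W^2$;
\item[(c)] $\vec b$ is not a quotient of trigonometric polynomials.
\end{itemize}}
\medskip

Condition (c) covers every nonzero profile that vanishes in some open region, such as a network of walls separated by homogeneous domains. It also covers a lattice of sine-Gordon walls. There $|\vec b|$ is the Jacobi function ${\rm dn}$, which has infinitely many poles in a period strip, whereas a quotient of trigonometric polynomials has finitely many.

By (\ref{Nb}), $N\ge1$ for all sufficiently small nonzero Bloch vectors. Therefore, if $|p|<p_*$, or if (b) or (c) holds, {\it the unbounded plasma has growing modes if and only if $p\ne0$, whatever the size of the gradient.}

\section{Analysis of the dispersion relations. II. Constant gradient}\label{s5}

\subsection{Dispersion equation and instability threshold}

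For constant $\vec b$ the harmonics decouple. To apply the Theorem to a single $\vec k$, we choose a cell so small that all other vectors of $\Gamma$ are longer than $|p|$. These vectors contribute to neither $n$ nor $N$, and by (\ref{plow}) they satisfy condition (a).

Let $b_\|$ and $b_\bot$ be the components of $\vec b$ along and across $\vec k$. The equation $\det M=0$ becomes
\begin{equation}
\eps_\|\left[T^2-(pk+\Omega b_\|)^2\right]+b_\bot^2T=0,\qquad T=k^2-\Omega^2+\Pi_\bot .
\label{disp}
\end{equation}
For an ultrarelativistic plasma, it reduces to the equations of \cite{BMZ} when $\vec b=0$ and to those of \cite{CM} when $b_\bot=0$.

The operator ${\cal L}$ is now a $2\times2$ matrix with positive trace and determinant $k^2(k^2+b_\bot^2/\eps_0-p^2)$. Hence $N=1$ if
\begin{equation}
k^2+\frac{k^2b_\bot^2}{k^2+k_D^2}<p^2,
\label{crit}
\end{equation}
and $N=0$ otherwise. Condition (\ref{crit}) is thus always necessary for instability. {\it If $|p|<p_*(k)$, or if (b) holds, it is also sufficient, and the growing mode is unique and simple.}

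By (\ref{plow}), the inequality $|p|<p_*(k)$ holds for every $p$ as soon as $k\le W^2/|p|$. Condition (\ref{crit}) also holds for small $k$. Therefore {\it every constant gradient with $p\neq0$ is unstable at long wavelengths, in every direction.}

This differs from the vacuum, where a spacelike gradient, $|\vec b|>|p|$, is known to be stable (cf.\ \cite{CFJ,AK}). Indeed, in vacuum the left side of (\ref{disp}) is a quartic polynomial with positive leading coefficient. It is nonpositive at $\Omega=\pm k$ and positive at $\Omega=-kpb_\|/|\vec b|^2$, so all four of its roots are real. An arbitrarily dilute plasma removes this stability.

\subsection{Phase velocity of the growing mode}

On the positive imaginary axis, $T$ and $\eps_\|$ are real and positive. The imaginary part of the left side of (\ref{disp}) is then $-2\eps_\|pk\gamma b_\|$. Hence $\omega\ne0$ whenever $b_\|\ne0$, and the growing mode propagates. If $b_\|=0$, the roots are symmetric under $\Omega\to-\Omega^*$, and uniqueness forces $\omega=0$.

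Next we show that the mode is slower than light for moderate $p$. Suppose that $|x|\ge1$, and consider the weight $w$ in (\ref{S}).
\begin{itemize}
\item If $|z|^2+u^2\le4x^2$, then $w\ge1$. Since $|z|>1$, we get $(1+|z|^2)w>2$.
\item Otherwise $|z|^2>3$. Since $w\ge|z|^2/(|z|^2+1)$, we get $(1+|z|^2)w>3$.
\end{itemize}
Thus $(1+|z|^2)S_\bot>2W^2$, and (\ref{one}) gives
\begin{equation}
|p|k\ge k^2(1+|z|^2)+S_\bot>2\sqrt2\,Wk .
\end{equation}
Consequently, {\it for $|p|\le2\sqrt2\,W$ and $\vec b\cdot\vec k\ne0$, every growing mode satisfies $0<|\omega|<k$.}

For $\vec b\parallel\vec k$ this wave is purely transversal and circularly polarized. Take $p>0$ and let $k\to p$ from below. By (\ref{plow}) the mode exists, and by (\ref{semi}) its frequency tends to zero. Using $\Pi_\bot=-i\pi\rho_\bot(0)z+o(z)$, we find
\begin{equation}
\Omega\simeq k^2(p-k)\,\frac{i\pi\rho_\bot(0)-kb_\|}{\pi^2\rho_\bot^2(0)+k^2b_\|^2}.
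\end{equation}
For a strong gradient, the wave therefore makes many oscillations during one $e$-folding.

\subsection{Running waves}

Following \cite{BMZ}, we call undamped waves \emph{running}. There are none with $0<|\omega|<u_0k$. In that range $\Im\Pi_\sigma=-\pi x\rho_\sigma(x)$, so the anti-Hermitian part of $M$ is definite.

For $|\omega|>u_0k$ the matrix $M(\omega)$ is Hermitian, and $\Pi_\sigma-x\Pi_\sigma'=S_\sigma$. For any vector in its kernel,
\begin{equation}
-\omega\langle A,M'(\omega)A\rangle={\cal E}(A,\omega)
=2\omega^2\|A\|^2+\langle A,(S-\Pi)A\rangle+\omega\langle A,GA\rangle .
\label{krein}
\end{equation}
If ${\cal E}\le0$, both (\ref{fast}) and (\ref{gyro}) hold. Under (a) or (b), every running wave therefore has positive energy. For $\omega>u_0k$ the eigenvalues of $M$ can then cross zero only downwards, and all of them are negative at large $\omega$. The number of running waves with $\omega>u_0k$ thus equals the number of positive eigenvalues of $M$ just above $\omega=u_0k$.

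For an ultrarelativistic plasma, $\Pi_\bot\to\frac32W^2$ and $\Pi_\|\to+\infty$ as $x\to1$. One eigenvalue of $M$ tends to $+\infty$, and the other two tend to $\frac32W^2\pm k(p+b_\|)$. The critical wave number $3W^2/2|p|$ of \cite{BMZ} is accordingly replaced by $3W^2/2|p+b_\||$. For negative frequencies, $b_\|$ changes sign. Table~\ref{tab} collects the classification.

\begin{table}[h]
\caption{Modes for a constant gradient when (a) or (b) holds. The last two rows refer to an ultrarelativistic plasma.}\label{tab}
\begin{tabular}{||l|l||}
\hline
Condition & Modes\\
\hline\hline
(\ref{crit}) holds, $b_\|=0$ & one growing nonharmonic perturbation, $\omega=0$\\
\hline
(\ref{crit}) holds, $b_\|\ne0$ & one growing wave; $0<|\omega|<k$ if $|p|\le2\sqrt2\,W$\\
\hline
(\ref{crit}) fails & no growing modes\\
\hline\hline
$k|p+b_\||<\frac32W^2$ & three running waves with $\omega>k$\\
\hline
$k|p+b_\||>\frac32W^2$ & two running waves with $\omega>k$\\
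\hline
\end{tabular}
\end{table}

\subsection{The supercritical case $|p|>p_*$}

It remains to show that $p_*$ cannot be replaced by a larger number. By reflection we may take $p>0$. Choose any $k$ with $p>p_*(k)$. By (\ref{pstar}) and monotone convergence, there is an $x>u_0$ such that the frequency $\omega=kx$ satisfies
\begin{equation}
{\cal E}_0\equiv k^2-pk+\omega^2+S_\bot(x)<0 .
\end{equation}
Take $\vec b\parallel\vec k$. One circular polarization then obeys
\begin{equation}
D(\Omega)\equiv T-pk-\Omega b_\|=0 .
\end{equation}
We fix the real constant $b_\|$ by requiring $D(\omega)=0$. By (\ref{krein}), $-\omega D'(\omega)={\cal E}_0$, so this root is simple. With friction the equation becomes $D=i\eta\Omega$, and the root moves to
\begin{equation}
\Omega=\omega+i\eta\,\omega^2/|{\cal E}_0|+O(\eta^2),
\end{equation}
which lies in the upper half-plane.

Here $N=1$, because $b_\bot=0$ and $k<p$. By Subsection~\ref{count}, this is the only root in the upper half-plane for small $\eta>0$. A growing mode of the physical problem would persist and supply a second one. Hence $n=0<N$.

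Thus {\it for every $|p|>p_*$ there is a constant gradient for which the equality $n=N$ fails.} The missing growing mode has become a running wave of negative energy, which is faster than all the particles and so escapes Landau damping.

\section{Discussion}\label{s6}

We have extended the classification of unstable modes in \cite{BMZ} from a homogeneous axion field and an ultrarelativistic Boltzmann plasma to a periodic axion profile of any amplitude and a general isotropic plasma. The count reduces to the static form (\ref{dW}), in which the plasma enters only through its Debye length. The reduction holds for all profiles when $|p|<p_*$, and this constant is optimal. For larger $|p|$ it can fail only for quotients of trigonometric polynomials.

Three physical consequences follow.
\begin{itemize}
\item An axion gradient acts in two ways. Its Hall current makes the unstable modes propagate. Its induced charge raises the static energy and narrows the unstable band, as (\ref{crit}) shows. Neither effect raises the maximal growth rate above its homogeneous value.

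\item In \cite{BMZ}, transversal waves slower than light are damped for $1+2K_1>0$ and grow only when the Maxwell term has the wrong sign. An arbitrarily weak constant gradient produces growing waves slower than light for the usual sign, including minimal coupling. They are the collisionless counterpart of the waves found in \cite{AN,Nishida}.

\item For $\vec b=0$, condition (b) always holds, so the whole interval $0<k<|p|$ is unstable at every temperature. The thermal stabilization reported in \cite{MRF} was obtained from an expansion that omits Landau damping. It does not occur for the full relativistic Vlasov response.
\end{itemize}

For ultrarelativistic particles, the equations are Lorentz covariant in the coordinates $(\tau,\vec r)$. A constant gradient with $|\vec b|<|p|$ therefore describes the self-consistent de Sitter solution of \cite{BMZ} as seen by a drifting test plasma. A general profile, however, is treated here as an external field, and we do not claim that it solves the axion equation on de Sitter spacetime.

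The analysis has further limits. It is linear, and massive particles are included only on a static background. In de Sitter spacetime the remaining conformal time $|\tau_0|$ is finite, so a growing mode is amplified by the finite factor $e^{\gamma|\tau_0|}$. We have not classified the damped roots of the analytically continued dispersion equation, and we have not treated $1+2K_1\le0$. When conditions (a), (b) and (c) all fail, we have proved only the inequality $n\le N$ and the bound (\ref{semi}). An exact count in that case must include the running waves of negative energy.

\end{document}
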